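\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\mbar}{\overline{\mathcal M}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}

\title{Characteristic numbers of hyperelliptic and trigonal space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characteristic numbers of hyperelliptic curves and of nonspecial trigonal curves, in every genus and in projective space of any dimension. Together with three special families, this covers all curves of genus two, three and four. The hyperelliptic numbers are given by an explicit recursion. The trigonal numbers are given by a formula in genus zero logarithmic invariants, which we reduce to known algorithms.
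\end{abstract}
\maketitle

\section{Introduction}

A characteristic number of a family of curves in $\PP^r$ counts the members that meet given general linear spaces and are tangent to given general hyperplanes. Zeuthen and Schubert found many of these numbers in low degree. The modern problem is to fix the genus and find them for all degrees and all $r$.

Pandharipande \cite{P} did this in genus zero. Vakil \cite{V3} treated plane curves of genus one, and Nguyen \cite{N} treated genus one in every $\PP^r$. Graber, Kock and Pandharipande \cite{GKP} treated plane curves of genus two. Graber \cite{Gr} counted hyperelliptic plane curves through points; see also \cite{Po,W}. There are results for single families, such as plane quartics \cite{V2} and canonical sextics in $\PP^3$ meeting lines \cite{RV}, and the numbers for smooth plane quintics have been announced \cite{Q}. The main component of the space of stable maps has been desingularized in genus two \cite{BC}, and reduced invariants have been defined in all genera \cite{CMMP}, but these constructions do not evaluate characteristic numbers. We know of no earlier recursion for the characteristic numbers of all degrees in any genus $g\ge2$ when $r\ge3$. Vakil \cite{V1} suggested that genus two might be tractable, and pointed to excess components as an obstacle from genus three on.

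In this paper we compute the characteristic numbers of \emph{every component of the space of curves of genus $2$, $3$ or $4$ in $\PP^r$, for every degree and every $r\ge2$}. Here a curve is a map from a smooth curve that is birational onto its image. More generally, Theorem \ref{hyp} gives an explicit recursion for hyperelliptic curves of any genus, and Theorem \ref{trig} treats trigonal curves of any genus with nonspecial hyperplane bundle. The first recursion also recovers the elliptic numbers of \cite{N}. The second procedure is much longer, since it calls the reconstruction algorithms of \cite{BNR,F}. We do not reach the general curve of genus five or more.

Our approach starts from Graber's idea that a curve with a pencil of degree $k$ is a rational curve in a Hilbert scheme of $k$ points. We work relative to a boundary divisor, chosen so that rational curves are unobstructed. For $k=2$ the target is spherical, and unobstructedness is the phenomenon used by Chen and Zhu \cite{CZ}. We then move conditions into the boundary, in the manner of Vakil \cite{V1} and Gathmann \cite{Ga}, until only invariants of a flag variety remain. For $k=3$ the target has complexity one \cite{T}, and the group action no longer generates the logarithmic tangent bundle. We construct a model of the space of triangles on which the failure is measured by a single map to $\PP^1$. Deformations of the source curve then remove the remaining obstructions.

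Section 2 introduces the families and the targets. Section 3 translates incidence and tangency into classes on spaces of rational curves. Sections 4 and 5 treat the hyperelliptic and trigonal cases, and Section 6 runs the recursion on two small examples.

\section{Definitions and Notations}

We work over $\mathbb C$, with rational coefficients and $r\ge2$. Let $G=PGL_{r+1}$, with Lie algebra $\mathfrak g$, and let $h$ be the hyperplane class.

\subsection{The constraints}
As in \cite{N}, a constraint $\Delta$ consists of $\Delta(0)$ general hyperplanes to which the curve must be tangent and, for $2\le i\le r$, of $\Delta(i)$ general linear spaces of codimension $i$ that it must meet.

Let $\mathcal F\subset\mbar_{g,0}(\PP^r,d)$, with $d\geq2$, be irreducible, closed and $G$-invariant, with general member a birational immersion of a smooth curve. When $\Delta(0)+\sum(i-1)\Delta(i)=\dim\mathcal F$, let $\#(\mathcal F,\Delta)$ be the number of such immersions in $\mathcal F$ satisfying $\Delta$.

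For a family $\pi$ of nodal curves mapping to $\PP^r$, with dualizing class $\omega$, put
\[ I_i=\pi_*(h^i),\qquad T=\pi_*\big(h(h+\omega)\big). \]
These classes are unchanged by stabilization. The next lemma is standard; compare \cite{P,GKP}.

\begin{lemma}\label{enum}
We have $\#(\mathcal F,\Delta)=\int_{\mathcal F}T^{\Delta(0)}\prod_iI_i^{\Delta(i)}$.
\end{lemma}

\begin{proof}
A linear space of codimension $i$ gives a section of $\OO(1)^{\oplus i}$ on the universal curve. A hyperplane $\ell=0$ gives a section $(\ell,d\ell)$ of an extension of $\OO(1)$ by $\OO(1)\otimes\omega$. The Euler classes push forward to $I_i$ and $T$.

On a fixed stable map, $(\ell,d\ell)$ has no zero for general $\ell$. So a general tangency condition lowers the dimension of any given closed substack by at least one. By Kleiman's theorem, a general incidence condition lowers it by at least $i-1$. Hence all solutions lie in the open set of birational immersions. There tangency is a Schubert condition on the pair (point, tangent line), and Kleiman's theorem gives transversality.

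Finally, a general tangent hyperplane of such a curve is tangent at only one point, and a general incident linear space meets it only once. So each solution is counted once.
\end{proof}

\subsection{The families $\mathcal H$, $\mathcal T$, $\mathcal S$}
Let $d\ge g+2$. Consider maps $f:C\to\PP^r$ with $C$ smooth of genus $g$ and $L=f^*\OO(1)$ nonspecial. For $g\ge2$, let $\mathcal H_g(r,d)$ be the closure of the locus where $C$ is a double cover of $\PP^1$. For $g\ge3$, let $\mathcal T_g(r,d)$ be the closure of the locus where $C$ is a simply branched triple cover.

These families are irreducible because the Hurwitz spaces are. Their general members are birational immersions, because a general line bundle of degree at least $g+2$ defines one. The families $\mathcal H_2$, $\mathcal T_3$, $\mathcal T_4$ are the main components of the spaces of stable maps.

A birational map with $L$ nonspecial has $d\ge g+2$. If $L$ is special, then $C$ is not hyperelliptic, and for $g\le4$ the only possibilities are $L=K_C$ with $g=3,4$, and $L=K_C(-x)$ with $g=4$. Denote the corresponding irreducible families by $\mathcal S_3(r,4)$, $\mathcal S_4(r,6)$ and $\mathcal S_4(r,5)$. Thus every component of the space of birational maps of genus $2$, $3$ or $4$ is dense in one of the families just listed.

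\subsection{The targets $X_2$, $X_3'$, $X_3$}\label{targets}
Each target $X$ is a smooth projective $G$-variety with an invariant simple normal crossings boundary $\partial$. Let $\GG$ be the Grassmannian of lines in $\PP^r$.

\medskip
\noindent\textbf{1)} Let $X_2=\Hilb^2(\PP^r)$. It is a $\PP^2$-bundle $q:X_2\to\GG$. Its boundary is the divisor $D$ of nonreduced schemes. This is a conic in each fibre, and is the flag variety of pairs (point, line).

\medskip
\noindent\textbf{2)} Take the $\PP^3$-bundle over $\GG$ of length three subschemes of lines. Let $D$ be the discriminant and $Z$ the locus of triple points. Transversally to $Z$, the divisor $D$ is an ordinary cusp. Resolve it by the usual three blow-ups, each centred at a copy of $Z$, and call the result $X_3'$.

The boundary consists of the strict transform, still called $D$, and the exceptional divisors $E_1,E_2,E_3$. The divisors $D,E_1,E_2$ are disjoint, and each meets $E_3$ in a section of the $\PP^1$-bundle $E_3\to Z$. Hence $E_3=Z\times\PP^1$, and the projection $j:E_3\to\PP^1$ is $G$-invariant.

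\medskip
\noindent\textbf{3)} Let $B$ be the blow-up of $\Hilb^3(\PP^2)$ along the orbit of fat points, those with ideal $\mathfrak m_x^2$. Let $A$ be the exceptional divisor and $\Lambda$ the divisor of collinear schemes. Let $D$ and $Z$ be the strict transforms of the loci of nonreduced schemes and of schemes supported at one point. The closed $PGL_3$-orbits in $B$ are $Z\cap\Lambda$ and $Z\cap A$. So the translates of the following two charts cover $B$.

The first chart consists of the schemes that project isomorphically from a fixed point to a line. Such a scheme is given by a divisor of degree three on the line and a section of $\OO(1)$ on that divisor.

For the second, take the noncollinear schemes in an affine plane. Such a scheme is given by its barycentre and a multiplication table on $1,x,y$. The table is equivalent to a binary cubic \cite{M}, which vanishes exactly for fat points. After blowing up we obtain $\mathbb A^2\times\operatorname{Tot}\OO_{\PP^3}(-1)$.

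Each chart is therefore a rank three vector bundle over the $\PP^3$ of binary cubics. In it, $D$ and $Z$ are the preimages of the discriminant and the twisted cubic, and $\Lambda$, respectively $A$, is a subbundle of rank two. So we may resolve $D$ exactly as in 2).

Let $X_3$ be the bundle over the Grassmannian of planes in $\PP^r$ whose fibre is this resolution. Its boundary is $D+E_1+E_2+E_3+\Lambda+A$, and again we have an invariant map $j:E_3\to\PP^1$.

\medskip
Each target maps to $\operatorname{Sym}^k\PP^r$, with $k=2$ or $3$. Let $p_i$ be the pullback of the power sum $h_1^i+\dots+h_k^i$, and put $H=p_1$. Let $\sigma$ be the Pl\"ucker class of the base Grassmannian. The classes of $\sigma$ and the boundary components span $\operatorname{Pic}(X)_{\mathbb Q}$. The double point defines a morphism $D\to\PP^r$, and we write $h$ for the pullback of the hyperplane class to $D$.

\subsection{Spaces of rational curves}\label{spaces}
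Fix a class $\beta\ne0$ and markings $x_1,\dots,x_n$, each with a contact order $\ge0$ along one boundary component. A map $\PP^1\to X$ is \emph{good} if every boundary component pulls back to exactly the prescribed divisor. Let $M\subset\mbar_{0,n}(X,\beta)$ be the closure of the locus of good maps. For $X_2$, with contact orders $\mu=(\mu_1,\dots,\mu_n)$, we write $M=M_\mu(\beta)$.

On $M$ put
\[ \kappa=\pi_*(H\omega),\qquad W=\sum_s\ev_s^*h,\qquad
\Theta(\Delta)=(\pi_*p_2+\kappa+W)^{\Delta(0)}\prod_{i\ge2}(\pi_*p_i)^{\Delta(i)}. \]
The sum in $W$ runs over the markings of contact order one with $D$.

\section{Covers of the line as rational curves}

Suppose that all contact orders with $D$ are at most two, and that there is no contact with $A$ or the $E_i$. Pull back the universal subscheme along a good map and normalize. This gives a smooth, possibly disconnected, cover $C\to\PP^1$ of degree $k$, with a map $C\to\PP^r$. The cover is simply branched exactly at the markings of contact order one with $D$.

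\begin{lemma}\label{tan}
Over a generically finite proper cover of each component of $M$, the maps $C\to\PP^r$ extend to a family of maps from nodal curves. For this family
\[ I_i=\pi_*p_i,\qquad T=\pi_*p_2+\kappa+W, \]
and $\ev_s^*h$ is the hyperplane class at the ramification point over $x_s$.
\end{lemma}

\begin{proof}
A good map defines a twisted stable map to $X\times[(\PP^r)^k/S_k]$, and the stack of such maps is proper \cite{AV}. So over a suitable normal cover we have an admissible cover $\phi:\widetilde C\to\widetilde P$, a map $\widetilde C\to\PP^r$, and a contraction of $\widetilde P$ to the universal curve of $M$.

The two resulting maps $\widetilde P\to\operatorname{Sym}^k\PP^r$ agree generically, hence everywhere. Therefore $\phi_*(h^i)=p_i$. The last assertion of the lemma holds for the same reason.

An admissible cover satisfies $\omega_{\widetilde C}=\phi^*\omega_{\widetilde P}+\sum R_s$, where the $R_s$ are the ramification sections. Thus $T=\pi_*(p_2+H\omega_{\widetilde P})+W$. Since $H$ is pulled back along the contraction, the projection formula replaces $\omega_{\widetilde P}$ by $\omega$.
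\end{proof}

Write curve classes on $X_2$ as $\beta=(d,e)$, with $d=H\cdot\beta$ and $e=\sigma\cdot\beta$. We have $H=\sigma+D/2$, so $D\cdot\beta=2(d-e)$.

\begin{proposition}\label{dict}
For $g\ge2$, $d\ge g+2$ and $\mu=(1^{2g+2})$,
\[ \#(\mathcal H_g(r,d),\Delta)=\frac1{(2g+2)!}\int_{M_\mu(d,\,d-g-1)}\Theta(\Delta). \]
\end{proposition}

\begin{proof}
A good map is a double cover $\phi:C\to\PP^1$ with ordered branch points, together with a map $C\to\PP^r$ that embeds every fibre. The last condition says that the $r+1$ given sections generate $\phi_*L$. It forces $H^1(L)=0$.

Conversely, let $L$ be general of degree $d\ge g+2$, and let $F$ be a fibre of $\phi$. Then $H^1(L(-F))=0$, so the rank two bundle $\phi_*L$ is globally generated. Hence $r+1\ge3$ general sections generate it.

The hyperelliptic pencil is unique, so $M_\mu$ has degree $(2g+2)!$ over $\mathcal H_g(r,d)$. Now apply Lemmas \ref{enum} and \ref{tan}.
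\end{proof}

For $g=1$ and $d\ge3$ the pencil varies in $\operatorname{Pic}^2C$, and every point of $C$ is a ramification point of exactly one pencil. So the elliptic numbers of \cite{N} are $\frac1{24d}\int W\,\Theta(\Delta)$, taken over $M_{(1^4)}(d,d-2)$.

\section{Characteristic numbers of hyperelliptic space curves}

In this section $X=X_2$. Let $\tau$ be the second Chern class of the tautological bundle on $\GG$. Both $H^*(X)$ and $H^*(D)$ are generated by $\sigma,\tau,D$, and
\[ H|_D=2h,\qquad p_0=2,\qquad p_1=H,\qquad p_{i+1}=\sigma p_i-\tau p_{i-1}. \]
The classes $H$ and $\sigma$ are nef, and their sum is ample. For $\beta=0$ and $\mu=0$ we set $M_\mu(0)=\overline M_{0,n}\times X$.

We first describe the boundary of $M_\mu(\beta)$. For a hyperplane in projective space this description is due to \cite{V1,Ga}; see also \cite{KNSZ}. Our divisor is not nef, so we give a proof.

A \emph{comb} consists of a handle mapping into $D$ and $l\ge0$ teeth attached to it. Each tooth is a good map, with contact order $m_i>0$ at its node and the prescribed contact orders at its markings.

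\begin{lemma}\label{bdry}
Let $\beta=(d,e)\ne0$. The space $M_\mu(\beta)$ has pure dimension $2r-3+n+re+d$. Its boundary divisors are the closures of the following loci:
\begin{enumerate}
\item[(a)] two good or constant maps joined at a point outside $D$;
\item[(b)] combs.
\end{enumerate}
The smoothing parameter of the node vanishes simply along a divisor of type \textup{(a)}. That of the $i$-th node of a comb vanishes to order $m_1\cdots m_l/m_i$. Moreover
\begin{equation}\label{gath}
\ev_1^*D+\mu_1\psi_1=\sum m_1\cdots m_l\,[\mathrm{comb}],
\end{equation}
where the sum is over the combs with $x_1$ on the handle.
\end{lemma}

\begin{proof}
The bundle $T_X(-\log D)$ is generated by $\mathfrak g$. Indeed $G$ is transitive on $D$ and on its complement, and the stabilizer of a point of $D$ scales the normal line nontrivially. So its pullback to a genus zero curve has no $H^1$. Consequently $\mbar_{0,n}(X,\beta)$ is smooth over the stack of triples $(P,\mathcal L,s)$ consisting of a pointed prestable curve, a line bundle and a section, via $\mathcal L=f^*\OO(D)$. The dimension formula follows from $c_1(T_X(-\log D))=(r+1)\sigma+D/2$.

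It remains to describe the closure of the triples with $P$ smooth and $\operatorname{div}s=\sum\mu_ix_i$. Work in a smooth chart of the stack of pairs $(P,\mathcal L)$, and let $t_\nu$ be the smoothing parameter of the node $\nu$. The bundle $\mathcal L'=\mathcal L(-\sum\mu_ix_i)$ has total degree zero. Its degrees on the two sides of $\nu$ are $m_\nu\ge0$ and $-m_\nu$. Call the second side \emph{upper}, and let $U_\nu$ be the corresponding divisor over $t_\nu=0$.

Comparing multidegrees gives $\mathcal L'\cong\OO(\sum m_\nu U_\nu)$ locally on the chart. Let $s_0$ be the canonical section. On smooth fibres every section is $cs_0$ for a scalar $c$. Along a component $w$ it is a unit times
\[ a_w=c\prod_{\nu:\ w\subset U_\nu}t_\nu^{m_\nu}. \]
Near a node it is a unit times $a_wy^{m_\nu}$, where $w$ is the lower component and $y$ defines $U_\nu$. Thus the section and the functions $a_w$ determine each other regularly. So the closure is smooth over the toric variety $\operatorname{Spec}\mathbb C[t_\nu,a_w]$, the ring being taken inside $\mathbb C[t_\nu^{\pm1},c^{\pm1}]$.

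The torus orbits correspond to the faces of the cone of nonnegative orders of vanishing of the $t_\nu$ and $a_w$. The only relations are $a_{w'}=a_wt_\nu^{m_\nu}$, one for each node. Hence the codimension of an orbit is the number of components with $s=0$ plus the number of nodes with $m_\nu=0$, both counted on the curves of that orbit. Codimension one gives exactly (a) and (b), and every such configuration occurs.

In case (a) the parameter $t_\nu$ is a coordinate. At a comb the equations are
\[ a_0=a_1t_1^{m_1}=\dots=a_lt_l^{m_l}, \]
with $a_1,\dots,a_l$ units. Computing lengths, $a_0$ vanishes to order $m_1\cdots m_l$, and $t_i$ to order $m_1\cdots m_l/m_i$. Finally, the value of the section of $\mathcal L'$ at $x_1$ is a unit times $a_w$, where $x_1\in w$. Since $c_1(\mathcal L'|_{x_1})=\ev_1^*D+\mu_1\psi_1$, this proves \eqref{gath}.
\end{proof}

We now name the numbers that occur in the recursion. A \emph{condition} is a pair $c=(m,\gamma)$, with $\gamma\in H^*(X)$ if $m=0$ and $\gamma\in H^*(D)$ if $m>0$. For conditions $c_i=(\mu_i,\gamma_i)$, define polynomials in $z$ by
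\[ N_\beta(c_1,\dots,c_n)=\int_{M_\mu(\beta)}\exp(z\kappa)\prod\ev_i^*\gamma_i,\qquad
\langle\gamma_1,\dots,\gamma_n\rangle_\beta=\int_{\mbar_{0,n}(D,\beta)}\exp(z\kappa)\prod\ev_i^*\gamma_i. \]
They are zero when the space is empty. For $\beta=0$ we have $\kappa=-2H$, and only $n=3$ contributes.

As in \cite{GKP}, we deform the diagonal. Write $\sum\eta_a\otimes\eta^a$ and $\sum\xi_a\otimes\xi^a$ for $\exp(2zH)$ times the diagonal classes of $X$ and $D$. Let $\mathbf c$ be a list of conditions. For a set $J$ of indices, write $\mathbf c_J$ for the sublist, $\gamma_J$ for its classes, and $\mu(J)$ for its total contact order. For $\gamma\in H^*(D)$ put
\[ K_\beta(\gamma;\mathbf c)=\sum\frac{m_1\cdots m_l}{l!}\,
\langle\gamma,\gamma_{J_0},\xi^{a_1},\dots,\xi^{a_l}\rangle_{\beta_0}
\prod_{i=1}^lN_{\beta_i}\big((m_i,\xi_{a_i}),\mathbf c_{J_i}\big). \]
The sum runs over $l\ge0$, the indices $a_i$, the decompositions $\beta=\beta_0+\dots+\beta_l$, and the ordered partitions $J_0,\dots,J_l$ of the conditions, subject to $m_i:=D\cdot\beta_i-\mu(J_i)>0$ for $i\ge1$.

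A \emph{splitting} $S$ is a decomposition $\beta=\beta_1+\beta_2$ with an ordered partition $J_1,J_2$ of the conditions. Put $m_S=D\cdot\beta_1-\mu(J_1)$, and
\[ \Sp(S)=\begin{cases}
\sum_aN_{\beta_1}((0,\eta_a),\mathbf c_{J_1})\,N_{\beta_2}((0,\eta^a),\mathbf c_{J_2})&\text{if }m_S=0,\\
\sum_aN_{\beta_1}((m_S,\xi_a),\mathbf c_{J_1})\,K_{\beta_2}(\xi^a;\mathbf c_{J_2})&\text{if }m_S>0.
\end{cases} \]
If $m_S<0$, exchange the two sides.

\begin{proposition}\label{rels}
Let $\beta=(d,e)\ne0$ and $c_1=(m,\gamma)$. Then
\begin{align}
N_\beta((m,D\gamma),c_2,\dots,c_n)&=K_\beta(\gamma;c_2,\dots,c_n)-m\sum_{1\in J_1,\ 2,3\in J_2}\Sp(S),\label{R1}\\
d\,\frac{\partial}{\partial z}N_\beta(\mathbf c)&=-N_\beta((0,H^2),\mathbf c)+\frac12\sum_Sd_1d_2\Sp(S),\label{R2}\\
N_\beta((0,\sigma),\mathbf c)&=e\,N_\beta(\mathbf c).\label{R3}
\end{align}
Here $d_i=H\cdot\beta_i$. In \eqref{R1} the splittings are those of $c_1,\dots,c_n$, and we require $n\ge3$ if $m>0$.
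\end{proposition}

\begin{proof}
Each divisor in Lemma \ref{bdry} is the image of a fibre product, over $X$ or over copies of $D$. Evaluation maps to $D$ are flat, by homogeneity. Evaluation maps to $X$ have fibres of constant dimension, because $X$ has two orbits and the preimage of $D$ is a divisor. So the class of each fibre product is obtained by inserting the diagonal.

On such a divisor, $\kappa$ is the sum of the classes $\kappa$ of the pieces, plus $2H$ at each node. This accounts for the factors $\exp(2zH)$.

It follows that the right side of \eqref{gath} contributes $K_\beta$. Next let $\delta_S$ be the divisor of curves having a node of type $S$. If $m_S=0$, it is of type (a). If $m_S>0$, it consists of combs in which the first side is a tooth, and the multiplicity is the product of the contact orders of the other teeth. In both cases it contributes $\Sp(S)$.

Now \eqref{R1} follows from \eqref{gath} and the identity $\psi_1=\sum_{1\in J_1,\ 2,3\in J_2}\delta_S$. Equation \eqref{R2} follows from Pandharipande's relation \cite[\S2]{P}
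\[ d\kappa=-\pi_*(H^2)+\tfrac12\sum d_1d_2\,\delta_S. \]
For \eqref{R2} and \eqref{R3} we also use that adding a marking of contact order zero produces the universal curve, and that $\kappa$ is compatible with forgetting markings.
\end{proof}

The brackets $\langle\cdots\rangle_\beta$ are known. If $d>0$, they satisfy \eqref{R2} with the ordinary splitting over $D$. If $d=0$, then $\kappa=-2H$. So they reduce to the Gromov--Witten invariants of the flag variety $D$, which are given by torus localization \cite{GP}.

\begin{theorem}\label{hyp}
Let $g\ge2$, $d\ge g+2$, $\beta=(d,d-g-1)$ and $b=\Delta(0)$. Then $\#(\mathcal H_g(r,d),\Delta)$ is the coefficient of $z^b$ in
\[ \frac{b!}{(2g+2)!}\sum_{i\ge0}\frac{z^i}{i!}\,
N_\beta\Big((1,\exp(zh))^{2g+2},\ (0,p_2)^{i+\Delta(2)},\ (0,p_3)^{\Delta(3)},\dots,(0,p_r)^{\Delta(r)}\Big), \]
where exponents denote repeated conditions.

All the polynomials $N_\beta$ with $\beta\neq0$ are computed recursively by \eqref{R1}--\eqref{R3} from the following values at $z=0$.
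\begin{enumerate}
\item[(i)] $N_\beta(\mathbf c)=0$ if all the classes $\gamma_i$ come from $\GG$.
\item[(ii)] Suppose that $e=0$, that $n\le2$, and that the classes at markings of contact order zero come from $\GG$. Then $N_\beta(\mathbf c)=0$, except for
\[ N_{(1,0)}((2,\gamma))=\int_D\gamma,\qquad
N_{(1,0)}((1,\gamma),(1,\gamma'))=\int_\GG q_*\gamma\cdot q_*\gamma', \]
where $q_*$ is pushforward from $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula is Proposition \ref{dict}, expanded using $\exp z(\pi_*p_2+\kappa+W)$. If $M_\mu(\beta)$ is nonempty, then $d\ge e\geq0$, so $d>0$.

For (i) with $e>0$, the integrand comes from $\mbar_{0,n}(\GG,e)$. Its dimension is smaller than that of $M_\mu(\beta)$ by $2+d-e>0$. If $e=0$, the integrand comes from $\GG$, and $n,d\ge1$ gives $\dim M_\mu(\beta)>\dim\GG$.

For (ii), a marking of contact order zero can be forgotten without affecting the integrand, so the integral vanishes. If there is no such marking, the evaluation maps factor through $D$ or $D\times_\GG D$. This space has dimension $2r-2+n$, while $M_\mu(\beta)$ has dimension $2r-3+n+d$. So only $d=1$ contributes. In that case evaluation is birational, since a tangent or secant line of a conic is determined by its points of contact.

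To see that the recursion stops, write each $\gamma_i$ as a monomial in $\sigma,\tau,D$. Use lexicographic induction on $d+e$, on the power of $z$, and on the total degree in $D$. Equation \eqref{R2} lowers $d+e$ or the power of $z$, so we may take $z=0$.

Outside cases (i) and (ii), we can apply \eqref{R1} at a marking whose class is divisible by $D$. If $e>0$, we first use \eqref{R3} to arrange $n\ge3$. Every $N$ on the right of \eqref{R1} has smaller $d+e$, except in the terms where a contracted component carries exactly two markings and one node. In such a term the two conditions merge: the contact orders add and the classes multiply. One factor of $D$ has been removed, so the total degree in $D$ drops.
\end{proof}

\section{Characteristic numbers of trigonal space curves}

In this section $X$ is $X_3$ or $X_3'$, and $T^{\log}$ denotes a logarithmic tangent bundle.

\begin{lemma}\label{coker}
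The cokernel $\mathcal Q$ of $\mathfrak g\otimes\OO_X\to T_X^{\log}$ is supported on $E_3$. Its restriction to $E_3$ is $j^*T^{\log}_{\PP^1}$, where $\PP^1$ carries its three boundary points.
\end{lemma}

\begin{proof}
The group $G$ is transitive on the base Grassmannian, so we may work in a fibre.

Begin with $X_3'$. The wedge of the three vector fields of $\mathfrak{sl}_2$ on $\PP^3$ is a nonzero invariant section of $\OO(4)$. Its divisor is therefore the discriminant. Along $E_1,E_2,E_3$ the discriminant has multiplicities $2,3,6$, and the log discrepancies over $\PP^3$ are $2,3,5$. So, as a section of $\det T^{\log}$, the wedge vanishes simply along $E_3$ and nowhere else. Hence the corank is one on $E_3$ and zero elsewhere.

For $X_3$, use the two charts of \S\ref{targets}. Each is preserved by a subgroup $\mathbb C^2\rtimes GL_2$. The factor $\mathbb C^2$ translates along the rank two subbundle, and the centre of $GL_2$ scales the quotient line. These generate the logarithmic vector fields along the fibres. The subgroup $SL_2$ acts on the base $\PP^3$ as before. So the corank is again at most one on $E_3$ and zero elsewhere.

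In both cases the surjection $T^{\log}_X|_{E_3}\to T^{\log}_{E_3}\to j^*T^{\log}_{\PP^1}$ kills $\mathfrak g$, since $j$ is invariant. It therefore identifies $\mathcal Q|_{E_3}$.
\end{proof}

Fix a class and contact orders as in \S\ref{spaces}. Let $\mathsf L$ be the space of genus zero stable logarithmic maps to $(X,\partial)$ with these data \cite{AC,GS}.

\begin{proposition}\label{unob}
The space $\mathsf L$ is logarithmically smooth, and $[\mathsf L]^{\vir}$ pushes forward to $[M]$.
\end{proposition}

\begin{proof}
Let $f:P\to X$ be a logarithmic map, and let $\mathcal N$ be the cokernel of $T_P^{\log}\to f^*T_X^{\log}$. The obstruction to extending $f$ over a given logarithmic deformation of $P$ lies in $H^1(f^*T_X^{\log})$. Changing the deformation of $P$ changes it by an arbitrary element of the image of $H^1(T_P^{\log})$. So it suffices for logarithmic smoothness to prove $H^1(\mathcal N)=0$.

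Let $\mathcal N'$ be the cokernel of $T_P^{\log}\to f^*\mathcal Q$. Then $\mathcal N$ is an extension of $\mathcal N'$ by a quotient of $\mathfrak g\otimes\OO_P$. That quotient has no $H^1$, since $P$ has genus zero.

On a component not mapping into $E_3$, the sheaf $\mathcal N'$ is generically zero by Lemma \ref{coker}. On a component in $E_3$ where $j\circ f$ is nonconstant, the map $T_P^{\log}\to f^*\mathcal Q$ is generically the derivative of $j\circ f$. This is nonzero, so again $\mathcal N'$ is generically zero.

Let $P'$ be the union of the remaining components. The map $j\circ f$ is locally constant on $P'$, so $f^*\mathcal Q|_{P'}$ is trivial, and $H^1(\mathcal N'|_{P'})=0$. The kernel of $\mathcal N'\to\mathcal N'|_{P'}$ has finite support. Hence $H^1(\mathcal N')=0$, and so $H^1(\mathcal N)=0$.

In a logarithmically smooth stack, the locus of trivial logarithmic structure is dense. Here it is the locus of good maps. For a good map, $f^*T_X^{\log}$ is generically generated by $\mathfrak g$ and has no $H^1$. So the virtual class is the fundamental class.
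\end{proof}

To evaluate integrals over $\mathsf L$ we use three known results.
\begin{enumerate}
\item[(A)] The genus zero descendant logarithmic Gromov--Witten invariants of a simple normal crossings pair are determined algorithmically by the absolute genus zero invariants of all its strata, including the variety itself \cite[Theorem 6.1]{BNR}. See also \cite{MR}.
\item[(B)] The descendant invariants of a projective bundle are determined algorithmically by those of the base and by Chern classes. Those of a smooth blow-up are determined by those of the variety and the centre, the restriction map in cohomology, and the Chern classes of the normal bundle \cite[Theorems A and B, and \S4]{F}.
\item[(C)] Let $Y\subset\operatorname{Gr}(2,\mathfrak{sl}_3)$ be the closure of the set of Cartan subalgebras, with tautological bundle $U$. Then $Y$ is smooth, $\PP(U)$ is the blow-up of $\PP(\mathfrak{sl}_3)$ along a smooth copy of $\PP^2\times\PP^2$, and $\Hilb^3(\PP^2)$ is the blow-up of $Y$ along a plane. These maps are $PGL_3$-equivariant. See \cite{IM}, and \cite{Dr} for the last blow-up.
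\end{enumerate}

\begin{proposition}\label{algo}
The algorithms \textup{(A)} and \textup{(B)} reduce the integral over $[\mathsf L]^{\vir}$ of any polynomial in $\pi_*p_i$, $\kappa$ and $W$ to descendant invariants of flag varieties. The latter are given by localization \cite{GP}.
\end{proposition}

\begin{proof}
The comparison of $\psi$ classes under forgetful maps converts such integrals into descendant invariants with additional markings \cite[\S1]{GKP}. Call a variety \emph{elementary} if it is obtained from a flag variety by forming projective bundles and blowing up elementary subvarieties. By (B), the invariants of an elementary variety are computable.

\emph{The boundary strata.} The variety $X_3'$ and all its strata are elementary by construction. For $X_3$, let $\Phi$ be the variety of flags (point, line, plane). Then $Z$ is a $\PP^1$-bundle over $\Phi$ with the section $Z\cap\Lambda$, and the $E_i$ are $\PP^1$-bundles over $Z$. The divisors $\Lambda$ and $A$ are $\PP^3$-bundles over flag varieties, blown up three times along $\Phi$. The intersections of boundary components are copies of $Z$ or $\Phi$, or $\PP^1$-bundles over $\Phi$.

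For $D$, record the double point, its tangent line and the remaining point. The charts of \S\ref{targets} show that this is a morphism to a $\PP^2$-bundle over $\Phi$. On each fibre over $\Phi$ it is a birational morphism of smooth surfaces, hence a sequence of point blow-ups. Their centres are fixed by the connected stabilizer. So $D$ is obtained by blowing up copies of $\Phi$, and is elementary.

\emph{The variety $X_3$ itself.} The bundle $U$ of (C) induces a $\PP^1$-bundle $\rho:\widehat X\to X_3$. By (C) and \S\ref{targets}, $\widehat X$ is obtained from a $\PP^7$-bundle over the Grassmannian of planes by blowing up elementary subvarieties. So all strata of $(\widehat X,\rho^{-1}\partial)$ are elementary, and (A) applies to this pair. It remains to recover integrals over $M$ from it.

Choose a class $\widehat\beta$ over $\beta$ of large vertical degree. For a general $f$ in each component of $M$, it then gives a very ample system of sections of the ruled surface $\Sigma_f=\PP(f^*U)$. The degree required is explicit: after twisting $U$ to be globally generated, its splitting type is bounded by its degree. The system has dimension $u=c_1(T_\rho)\cdot\widehat\beta+1$.

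Let $\widehat{\mathsf L}$ be the space of logarithmic maps of class $\widehat\beta$, with the same contact orders and $u$ extra markings of contact order zero. Let $\alpha$ be very ample on $\widehat X$, and insert $\alpha^2$ at each extra marking. The resulting class has dimension $\dim M$. Its pushforward is supported on $M$ by Proposition \ref{unob}, so it is a combination of the components of $M$.

We compute the coefficients over a general $f$. Each insertion cuts $\Sigma_f$ in $a=\beta\cdot\rho_*(\alpha^2)>0$ general points. Through $u$ general points there passes exactly one curve of the system. It is a smooth section, it is unobstructed, and it is cut out transversally. So the pushforward is $a^u[M]$. The classes $\pi_*p_i$, $\kappa$, $W$ pull back to the classes defined in the same way on $\widehat{\mathsf L}$, which completes the proof.
\end{proof}

For $g\ge3$ put
\[ (\epsilon,c)=(1,2d)\ \text{ if }g=3,\qquad(0,2)\ \text{ if }g=4,\qquad(0,1)\ \text{ if }g\ge5. \]

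\begin{theorem}\label{trig}
\textup{(i)} Let $g\ge3$ and $d\ge g+2$. Put $(e,\lambda)=(d-g-2,0)$ if $r\ge3$, and $(e,\lambda)=(0,d-g-2)$ if $r=2$. Let $\mathsf L$ be the space of logarithmic maps to $X_3$ with $\sigma\cdot\beta=e$, with $2g+4$ simple contacts with $D$ and $\lambda$ simple contacts with $\Lambda$. Let $M'=M_{(1^{2g+4})}(d,d-g-2)$, a space of maps to $X_2$. Then
\[ \#(\mathcal T_g(r,d),\Delta)=\frac1{c\,(2g+4)!}\left[\frac1{\lambda!}\int_{[\mathsf L]^{\vir}}W^\epsilon\Theta(\Delta)
-(-2)^r\binom{\Delta(0)}r\int_{M'}W^\epsilon\Theta(\Delta')\right]. \]
Here $\Delta'$ is $\Delta$ with $r$ tangency conditions removed, and the last term is absent if $\Delta(0)<r$.

\textup{(ii)} Let $(g,d,e,\delta)$ be $(3,4,1,0)$, $(4,6,2,0)$ or $(4,5,1,1)$. Let $\mathsf L$ be the space of logarithmic maps to $X_3'$ with $\sigma\cdot\beta=e$, with $2g+4$ simple contacts and $\delta$ double contacts with $D$. Then
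\[ \#(\mathcal S_g(r,d),\Delta)=\frac1{c\,(2g+4)!}\int_{[\mathsf L]^{\vir}}W^\epsilon\Theta(\Delta). \]

Every term on the right is computed by Proposition \ref{algo} or Theorem \ref{hyp}.
\end{theorem}

\begin{proof}
By Proposition \ref{unob}, the virtual integral is a sum over the components of $M$. A good map gives a triple cover $\phi:C\to\PP^1$ with $2g+4$ simple branch points. Either $C$ is connected of genus $g$, or $C=R\sqcup C'$, where $R=\PP^1$ and $C'$ is hyperelliptic of genus $g+1$.

(i) The plane containing each fibre gives a rank three bundle on $\PP^1$ of degree $e$, generated by the linear forms. It maps to $\phi_*L$, and the determinant vanishes at the $\lambda$ contacts with $\Lambda$. So $\deg\phi_*L=e+\lambda$, and Riemann--Roch gives $\deg L=d$. Also $\phi_*L$ is generically generated by sections, so $H^1(L)=0$.

\emph{Connected covers.} Conversely, take a general triple cover of genus $g$, with fibre $F$, and a general $L$ of degree $d\geq g+2$. Then $H^1(L(-F))=0$, so $\phi_*L$ is globally generated. For $r\ge3$, a general set of $r+1$ sections generates it. For $r=2$, three general sections drop rank simply at $\lambda$ points. These avoid the branch points, and the three points of each such fibre have distinct images. In either case we obtain a good map.

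So the connected covers form one component, up to the ordering of the markings. Its general point is a general member of $\mathcal T_g(r,d)$ together with a pencil of degree three.

The pencil is unique for $g\ge5$, and there are two for $g=4$. For $g=3$ the pencils are the $|K_C-y|$ with $y\in C$. A general point $x$ is a ramification point of exactly two of them, because the tangent line to the canonical quartic at $x$ has two further intersections with it. So $W$ has degree $2d$ on this curve of pencils. By Lemmas \ref{enum} and \ref{tan}, the connected covers contribute
\[ c\,(2g+4)!\,\lambda!\;\#(\mathcal T_g(r,d),\Delta). \]

\emph{Disconnected covers.} Suppose first that $R\to\PP^r$ is nonconstant. By Lemma \ref{tan}, the integrand depends only on the unparametrized map from $R$ and on the map from $C'$ with its marked ramification points. Reparametrizing $R$ preserves these data and moves the good map in a three-dimensional family. So the contribution is zero.

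Suppose next that $R$ maps to a point $y$. Then $C'$ defines a point of $M'$. Conversely, a general pair in $\PP^r\times M'$ gives a good map. Indeed the lines spanned by the fibres of $C'$ miss $y$ if $r\ge3$, and pass through it simply $\lambda$ times if $r=2$. So this locus has degree $\lambda!$ over $\PP^r\times M'$.

The constant component adds nothing to $I_i$ or $W$, and it adds $-2h_y$ to $T$. Integrating over $y\in\PP^r$ gives $\lambda!\,(-2)^r\binom{\Delta(0)}r\int_{M'}W^\epsilon\Theta(\Delta')$. This proves (i).

(ii) A good map gives a curve with $\delta$ nodes on a scroll of degree $e$. If its class is $3h+(d_0-3e)F$, its discriminant has degree $4d_0-6e$. This equals $2g+4+2\delta$, so $d_0=d$. A hyperelliptic component of genus $g+1$ on the scroll would have degree at least $e+g+2>d$. So $C$ is connected.

By adjunction, the dualizing sheaf of the nodal curve is $L((d-2e-2)F)$. In the first two cases this gives $K_C=L$. In the third it gives $K_C=L(x)$, where $x$ is the remaining point of the fibre through the node. So the map belongs to $\mathcal S_g(r,d)$.

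Conversely, a general member of $\mathcal S_g(r,d)$ with a general pencil of degree three gives such a good map. The scrolls are given, respectively, by the lines through a point of the quartic, by a ruling of the quadric containing the canonical sextic, and by the lines through one of the two nodes of the plane quintic. The space of pairs (map, pencil) is irreducible. The good maps, with the markings forgotten, form an open subset of it. The count of pencils is the same as in (i), and (ii) follows.
\end{proof}

Proposition \ref{unob} uses that the orbits in the boundary have only one modulus. For pencils of degree four, configurations of four colliding collinear points already have two moduli, and the argument fails. This is why our method stops before the general curve of genus five.

\section{Numerical examples}

We have not implemented the recursions on a computer. The following two computations, both at $z=0$, test the multiplicities of Section 4 against classical counts.

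\begin{example}
There are four conics through three points and bitangent to a given conic.

Work in one fibre of $X_2\to\GG$, in class $(2,0)$. The point condition is $o=(0,D^2/4)$, and $D/4$ restricts to $h$ on the conic $D$. Applying \eqref{R1} three times with $m=0$ gives
\[ N((2,1),(2,1),o^3)=4N((2,h),(2,1),o^2)=8N((2,h),(2,h),o)=8\langle h,h,h\rangle=8. \]
Dividing by the two orderings of the contact points leaves $4$.
\end{example}

\begin{example}
There is one conic through five points of $\PP^2$.

Take $r=2$ and $\beta=(2,1)$. A good map is a conic together with a centre of projection. Two copies of the condition $(0,\sigma^2)$ fix the centre; we omit them from the notation. A third class $\sigma^2$ would give zero, so we may replace the point condition $p_2=\sigma D/2-\sigma^2$ by $w=(0,\sigma D/2)$. Equation \eqref{R1} gives
\[ N((1,1),(1,1),w^5)=N((1,\sigma),(1,1),w^4)=\tfrac12N((1,\sigma),(1,\sigma),w^3). \]

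In the next application of \eqref{R1}, two kinds of comb contribute. A handle of class $(2,1)$ without teeth contributes $2$. A handle of class $(0,1)$ contributes $\frac{2\cdot2}{2!}\cdot2\cdot\frac12=2$; it has two teeth of class $(1,0)$, each of contact order two and each carrying one $w$. The total is $\frac12(2+2)=2$, which is one conic with the two orderings of its branch points.
\end{example}

\end{document}
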